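\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Hulls without analytic discs for sets of finite length]
{Hulls without analytic discs for sets of finite length in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact set of finite length in $\C^2$ is constructed whose polynomial hull
is strictly larger than the set and yet contains no analytic disc. It is also
shown that no such set can have only countably many components.
\end{abstract}

\maketitle\noindent
{\bf AMS subject classification numbers.} Primary: 32E20. Secondary: 32E30, 46J10.\\
{\bf Key words:} Polynomial hull, analytic structure, finite length.

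\section{Introduction}

A classical theorem of John Wermer \cite{W1} says that the polynomial hull of a
real-analytic closed curve in $\C^n$ is obtained by attaching a complex curve
to it, if anything is attached at all. Gabriel Stolzenberg \cite{S2} extended
this to finite unions of smooth curves, and Herbert Alexander \cite{Al1} to
compact subsets of connected sets of finite length. General compact sets behave
quite differently. Stolzenberg \cite{S1} found a nontrivial hull containing no
analytic disc, Wermer \cite{W2} gave a second construction, and such hulls are
now known to arise from Cantor sets \cite{IL} and from arcs \cite{Iz} in $\C^3$.

These two lines of work leave a basic question open. \emph{If a compact set of
finite length is not polynomially convex, must its hull contain an analytic
disc?} The answer is yes for subsets of a sphere, by Alexander \cite{Al2}, and
for subsets of a smooth strictly convex boundary, by Mark Lawrence. It is also
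yes when the tangent cone of the set is a line at almost every point, by
Tien-Cuong Dinh and Lawrence (see \cite{Di} and \cite{DL} for these results).
In all these cases the hull is an analytic variety off the set. The closest
result in the other direction is an example of Alexander \cite{Al2}, a set of
finite length whose hull is not a variety off the set. That hull, however, is
still assembled from countably many complex curves.

We show here that the answer is no (Theorem 3). Our set lies in $\C^2$, as close
as we please to the unit circle, and its length is as close as we please to
$2\pi$. Up to a set of length zero, it is a countable union of smooth Jordan
curves. As far as we know, no example of finite length was previously known in
any dimension. No smaller size is possible, since sets of length zero are
polynomially convex \cite[\S1.6]{St}. We also prove that the answer is yes for
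every set with countably many components (Theorem 2), and this positive result
is a step in the construction of the counterexample.

From the paper of Paul Gauthier and Eduardo Zeron \cite{GZ} we take the method
of controlling hulls along an induction by the relative form of the
Alexander-Stolzenberg theorem. We also take their device of perturbing a
rational function by a small constant chosen outside a thin set of values. The
series of square roots which destroys analytic discs is Wermer's \cite{W2}. To
keep the length finite, we glue its sheets together along the boundary by means
of functions which vanish on a whole circle. Such functions go back to Beurling
\cite{Be}, and ours is patterned on those of McKissick \cite{Mc} and K\"orner
\cite{Ko}. We understand Alexander's example to rest on a function of the same
kind.

The length $\ell(X)$ of a set $X$ is its one-dimensional Hausdorff measure. An
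analytic disc is the image of the open unit disc $\D$ under a nonconstant
holomorphic map. For $K\subset\C$ compact, $R(K)$ is the uniform closure on $K$
of the rational functions with poles off $K$. For $A\subset\C^2$ and
$S\subset\C$, we call $A|_S=A\cap(S\times\C)$ the part of $A$ over $S$. The
polynomial hull of a compact set $X$ is written $\widehat X$, and we use four
standard facts about it \cite{St}. First, $\widehat X$ has a basis of compact
polynomially convex neighbourhoods. Second, the hull of the intersection of a
nested family of compact sets is the intersection of their hulls. Third, by the
Oka-Weil theorem, $\max_{\widehat X}|f|=\max_X|f|$ for every $f$ holomorphic
near $\widehat X$. The fourth is Rossi's local maximum principle: if
$p\in\widehat X$ is the centre of a closed ball $B$ disjoint from $X$, then $p$
lies in the hull of $\widehat X\cap\partial B$.

\section{Sets with countably many components}

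The theorems of Stolzenberg \cite{S2} and Alexander \cite{Al1} remain true when
an arbitrary polynomially convex set is adjoined to the set of finite length.
We need the following special case of \cite[Theorem 1]{GZ}; see also
\cite[Theorem 3.1.1]{St}.

\begin{theorem}[Alexander-Stolzenberg]
Let $T\subset\C^n$ be compact and polynomially convex, possibly empty, and let
$Y$ be a compact subset of a continuum of finite length in $\C^n$.
\begin{description}
\item[A] The set $V(T,Y)=\widehat{T\cup Y}\setminus(T\cup Y)$ is either empty
or an analytic subset of $\C^n\setminus(T\cup Y)$ of pure dimension one.
\item[B] If the \v{C}ech cohomology group $\check H^1(Y,\mathbb Z)$ vanishes,
then $Y$ is polynomially convex.
\end{description}
\end{theorem}

The freedom in the choice of $T$ lets us treat a disconnected set one component
at a time.

\begin{theorem}
Let $X\subset\C^n$ be a compact set with countably many connected components,
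each of finite length.
\begin{description}
\item[A] The set $\widehat X\setminus X$ is a countable union of analytic discs.
\item[B] If $\Pi$ is a complex hyperplane which does not meet $X$, then
$\widehat X\cap\Pi$ is countable.
\end{description}
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the countable family of polynomially convex sets
$$\{x\in\C^n:\|x\|\le m,\ |P(x)|\le1\},$$
where $m$ is a positive integer and $P$ is a polynomial with coefficients in
$\mathbb Q+i\mathbb Q$. If $S$ is compact and $p\notin\widehat S$, then some
$T\in\mathcal T$ contains $S$ but not $p$.

Fix $p\in\widehat X\setminus X$. By Zorn's lemma, among the compact unions of
components of $X$ whose hulls contain $p$ there is a minimal one, $Z$. The space
of components of $Z$ is a countable compact Hausdorff space, so by Baire's
theorem it has an isolated point. Thus $Z\setminus C$ is compact for some
component $C$ of $X$ contained in $Z$. By minimality, $p$ is not in the hull of
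$Z\setminus C$. Choose $T\in\mathcal T$ which contains $Z\setminus C$ but not
$p$. Then $\widehat Z\subset\widehat{T\cup C}$ and $p\in V(T,C)$. We have shown
that
\begin{equation}\label{cover}
\widehat X\setminus X\subset\bigcup V(T,C),
\end{equation}
where the union is taken over all $T\in\mathcal T$ and all components $C$ of
$X$. It is a countable union, and Theorem 1.A applies to each of its terms.

To prove \textbf{A}, keep $p$, $Z$, $T$ and $C$ as above and put $V=V(T,C)$. Let
$B$ be a small closed ball centred at $p$ and disjoint from $T\cup X$. Then
$\widehat Z\cap B\subset V$. If $B$ is small enough, $V\cap B$ is a finite union
of closed analytic discs through $p$, the local branches of $V$, and their
boundaries are disjoint smooth Jordan curves in $\partial B$. Suppose that
$\widehat Z$ contains none of these curves entirely. Then
$\widehat Z\cap\partial B$ lies in a finite union of disjoint smooth arcs in
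$\partial B$, which is polynomially convex by Theorem 1.B. This contradicts
Rossi's principle. Hence $\widehat Z$ contains one of the curves, and therefore
the branch which it bounds.

Now consider, in the normalization of each $V(T,C)$, the largest open set which
is mapped into $\widehat X\setminus X$. It is a countable union of coordinate
discs. By the preceding paragraph, the images of all these discs cover
$\widehat X\setminus X$. This proves \textbf{A}.

To prove \textbf{B}, suppose that $\widehat X\cap\Pi$ is uncountable. By
\eqref{cover}, some $V(T,C)\cap\Pi$ is uncountable, so an irreducible component
$V'$ of $V(T,C)$ lies in $\Pi$. The set $V'$ is bounded, and
$$\overline{V'}\setminus V'\subset(T\cup C)\cap\Pi\subset T.$$
The maximum principle gives $V'\subset\widehat T=T$. This is absurd, since
$V(T,C)$ is disjoint from $T$.
\end{proof}

\section{A hull without analytic discs}

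Our example will be the graph of a multivalued function over the boundary of a
plane compact set $K$. The function has infinitely many sheets over the interior
of $K$, but only finitely many over each boundary circle. We begin with the
function that makes this possible. As explained in the introduction, it is of a
classical type. We give the proof because we need a bound on the derivative.

\begin{proposition}
Let $0<\eta\le1/8$. There are open discs $D_j$, $j=1,2,\ldots$, with centres
$c_j$ and radii $r_j$, and a zero-free meromorphic function $\psi$ on $\D$ whose
poles are the $c_j$, with the following properties. Here
$K_1=\overline\D\setminus\bigcup_jD_j$.
\begin{itemize}
\item[(i)] The closed discs $\{|z-c_j|\le2r_j\}$ are pairwise disjoint and lie
in the annulus $\{1-\eta<|z|<1\}$. Moreover, $|c_j|\to1$ and $\sum_jr_j<\eta$.
\item[(ii)] When extended by zero to the unit circle, $\psi$ belongs to $R(K_1)$.
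\item[(iii)] The derivative $\psi'$ is bounded on $K_1\cap\D$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $n_0\ge3$ with $2^{1-n_0}<\eta$. Put $\rho_n=1-2^{-n}$ and
$$u_n(z)=\frac{1}{1-(z/\rho_n)^{4^n}},\qquad n\ge n_0.$$
The $D_j$ are the discs of radius $8^{-n}$ centred at the $4^n$ poles of $u_n$,
for all $n\ge n_0$. Two poles of $u_n$ are at least $2\cdot4^{-n}$ apart, and
$\rho_{n+1}-\rho_n=2^{-n-1}$, so (i) holds.

Let $K^*\supset K_1$ be obtained from $\overline\D$ by removing the open discs
with centres $c_j$ and radii $r_j/2$. We have
\begin{align}
|u_n(z)-1|&\le2\exp(-2^n)&&\text{for }|z|\le\rho_{n-1},\label{in}\\
|u_n(z)|&\le2\exp(-2^{n-1})\le1&&\text{for }|z|\ge\rho_{n+1},\label{out}\\
|u_n(z)|&\le2^{n+2}&&\text{for }z\in K^*.\label{near}
\end{align}
The first two estimates follow from $\rho_{n-1}/\rho_n\le1-2^{-n}$ and
$\rho_n/\rho_{n+1}\le1-2^{-n-1}$. For the third, note that
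$|(1+t)^N-1|\ge N|t|/2$ whenever $N|t|\le1/2$. This gives the bound on the
circles of radius $8^{-n}/2$ about the poles of $u_n$. The maximum principle
extends it to the region of the Riemann sphere outside these circles.

By \eqref{in}, the products $p_l=u_{n_0}\cdots u_l$ converge in $\D$ to a
zero-free meromorphic function $\psi$ with poles $c_j$. The convergence is
uniform on compact subsets of $K^*\cap\D$. Suppose that $z\in K^*$ and
$\rho_m\le|z|\le\rho_{m+1}$, where $m>n_0$. Use \eqref{out} for $n\le m-1$,
\eqref{near} for $n=m,m+1$, and \eqref{in} for $n\ge m+2$. With an absolute
constant $A$, we obtain
$$|p_l(z)|\le\lambda_m:=A\,4^m\exp(-2^{m-2})\quad\text{for }l\ge m-1,
\qquad\text{and so}\quad|\psi(z)|\le\lambda_m.$$
Also $|p_l(z)|\le2\exp(-2^{l-1})$ for $|z|\ge\rho_{l+1}$, by \eqref{out}. Thus,
on $K^*\cap\{|z|\ge\rho_m\}$, the function $\psi$ and all $p_l$ with $l\ge m$
are bounded by a quantity which tends to zero as $m\to\infty$. It follows that
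$p_l\to\psi$ uniformly on $K^*$, which proves (ii).

Finally, let $z\in K_1$ and $\rho_m\le|z|\le\rho_{m+1}$, where $m>n_0+1$. The
closed disc of radius $8^{-m-3}$ about $z$ lies in
$K^*\cap\{\rho_{m-1}\le|\zeta|\le\rho_{m+2}\}$. Cauchy's estimate gives
$$|\psi'(z)|\le8^{m+3}\max(\lambda_{m-1},\lambda_m,\lambda_{m+1}),$$
which tends to zero as $m\to\infty$. This proves (iii).
\end{proof}

Next we repeat the same pattern of holes around every hole, so that each
boundary circle acquires a function of its own. Below, $\omega$ runs over the
finite words of positive integers, including the empty word $\emptyset$, and
$|\omega|$ is the number of letters of $\omega$.

\begin{proposition}
Let $0<\eta\le1/8$. There are open discs $H_\omega$ in the Riemann sphere, with
boundary circles $C_\omega$, which have the following properties. Here $K$ is
the complement of the union of all the $H_\omega$, and $K_m$ is the complement
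of the union of those with $|\omega|\le m$.
\begin{itemize}
\item[(i)] $H_\emptyset$ is the exterior of the unit circle, and the other
$H_\omega$ lie in $\{1-\eta<|z|<1\}$. The closures $\overline H_\omega$ are
pairwise disjoint, and $\sum_{\omega\ne\emptyset}\ell(C_\omega)\le8\pi\eta$.
\item[(ii)] $\partial K_m=\bigcup_{|\omega|\le m}C_\omega$, and $\partial K$ is
the disjoint union of all the $C_\omega$ and a Borel set $E$ of length zero.
\item[(iii)] For each $\omega$ there is a function $\psi_\omega$ which belongs
to $R(K_m)$ for every $m>|\omega|$ and vanishes on $C_\omega$. It is holomorphic
and nonzero near each point of $K_m\setminus C_\omega$, and its derivative is
bounded on that set.
\end{itemize}
\end{proposition}

\begin{proof}
Take $c_j$, $r_j$ and $\psi$ from Proposition 1. Set
$g_j(\zeta)=c_j+r_j/\zeta$, and for $\omega=j_1\cdots j_m$ set
$g_\omega=g_{j_1}\circ\cdots\circ g_{j_m}$. The map $g_\emptyset$ is the
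identity. Let
$$H=\{|\zeta|>1\}\cup\{\infty\},\qquad B=\{|\zeta|\ge1/2\}\cup\{\infty\},$$
and define $H_\omega=g_\omega(H)$ and $B_\omega=g_\omega(B)$. Then $H_j=D_j$, so
the two meanings of $K_1$ agree. The sets $B_j=\{|z-c_j|\le2r_j\}$ are disjoint
subsets of $B\setminus\overline H$. Hence, for each $\omega$, the sets
$B_{\omega j}$ are disjoint subsets of $B_\omega\setminus\overline H_\omega$.
Since $\overline H_\omega\subset B_\omega$, the $\overline H_\omega$ are
pairwise disjoint.

We have $|g_j'|\le4r_j$ on $B\cap\C$, and $B_j$ is a convex subset of $B\cap\C$
of diameter $4r_j$. Therefore $\diam B_{j_1\cdots j_m}\le\prod_i4r_{j_i}$, and
\begin{equation}\label{diam}
\sum_{|\omega|=m}\diam B_\omega\le(4\eta)^m,\qquad m\ge1.
\end{equation}
As $\ell(C_\omega)\le\pi\diam B_\omega$ and $4\eta\le1/2$, this completes the
proof of (i).

Put $S_0=B$ and $S_m=\overline H\cup\bigcup_jg_j(S_{m-1})$, so that
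$$S_m=\bigcup_{|\omega|<m}\overline H_\omega\ \cup\bigcup_{|\omega|=m}B_\omega.$$
The $B_j$ accumulate only on the unit circle, so by induction each $S_m$ is
closed. The same induction, started from $\overline H$, shows that
$\bigcup_{|\omega|\le m}\overline H_\omega$ is closed. This gives the formula
for $\partial K_m$. Each $C_\omega$ lies in $\partial K$ by (i). Since $S_m$ is
closed and contains the complement of $K$, the set
$E=\partial K\setminus\bigcup_\omega C_\omega$ lies in
$\bigcup_{|\omega|=m}B_\omega$ for every $m$. By \eqref{diam}, it has length
zero.

For (iii), take $\psi_\omega=\psi\circ g_\omega^{-1}$. If $m>|\omega|$, the
M\"obius map $g_\omega^{-1}$ is holomorphic near $K_m$. It sends $K_m$ into
$K_1$ and $C_\omega$ onto the unit circle. All the assertions now follow from
Proposition 1.
\end{proof}

We can now state and prove the main result.

\begin{theorem}
For every $\epsilon\in(0,1)$ there is a compact set
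$$X\subset\{(z,w)\in\C^2:1-\epsilon\le|z|\le1,\ |w|\le\epsilon\}$$
with the following properties.
\begin{description}
\item[A] The length of $X$ is less than $2\pi+\epsilon$. Moreover, $X$ is the
union of countably many $C^\infty$ Jordan curves and a set of length zero.
\item[B] The hull $\widehat X$ meets every line $\{z=c\}$ with
$|c|\le1-\epsilon$. In particular, $\widehat X\ne X$. The Hausdorff dimension of
$\widehat X$ is two.
\item[C] The hull $\widehat X$ contains no analytic disc.
\end{description}
\end{theorem}

\begin{proof}
Apply Proposition 2 with $\eta=\epsilon/40$. List the nonempty words as
$\omega_1,\omega_2,\ldots$, and let $b_k$ be the centre of $H_{\omega_k}$. Let
$a_1,a_2,\ldots$ be distinct points forming a dense subset of the interior of
$K$. Choose finite sets of words $\Omega_1\subset\Omega_2\subset\cdots$ such
that $\emptyset\in\Omega_1$, $\omega_k\in\Omega_k$ and
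\begin{equation}\label{tail}
\sum_{\omega\notin\Omega_k}\ell(C_\omega)<\eta\,4^{-k}.
\end{equation}
Put $\phi_k=\prod_{\omega\in\Omega_k}\psi_\omega$. This function vanishes on the
circles $C_\omega$ with $\omega\in\Omega_k$. On the rest of $K$ it is
holomorphic and nonzero, with bounded derivative.

For numbers $\sigma_k\in\C$ and $t_k>0$ to be chosen, let
$$f_k(z)=\frac{\sigma_k}{z-b_k},\qquad h_k(z)=t_k\,\phi_k(z)\sqrt{z-a_k}.$$
The function $h_k$ is two-valued. It vanishes identically on $C_\omega$ when
$\omega\in\Omega_k$. When $\omega\notin\Omega_k$, it has two holomorphic
branches near $C_\omega$, because $a_k$ lies outside the closed Euclidean disc
$\overline H_\omega$. Let $W_0(z)=\{0\}$, and let $W_k(z)$ be the set of values
of
$$\sum_{i=1}^k\bigl(f_i(z)\pm h_i(z)\bigr)$$
for the $2^k$ choices of signs. Let $F_k(z,w)$ be the monic polynomial in $w$ of
degree $2^k$ with these roots. The square roots cancel in the coefficients of
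$F_k$, which therefore belong to $R(K)$. Given also $\delta_k>0$, we define the
compact sets
\begin{gather*}
G_k=\{(z,w):z\in K,\ w\in W_k(z)\},\qquad X_k=G_k|_{\partial K},\\
N_k=\{(z,w):z\in K,\ \dist(w,W_k(z))\le\delta_k\}.
\end{gather*}

For each polynomial $P$, the function
\begin{equation}\label{max}
z\longmapsto\max\{|P(z,w)|:w\in W_k(z)\}
\end{equation}
is continuous on $K$. It is subharmonic in the interior of $K$, since away from
$a_1,\ldots,a_k$ it is locally a maximum of moduli of holomorphic functions.
Hence $G_k\subset\widehat X_k$.

Starting from $\delta_0=\eta$, we shall choose $t_k$, $\sigma_k$ and $\delta_k$,
in this order, so that the following conditions hold for every $k\ge1$.
\begin{itemize}
\item[(a)] $|f_k|+|h_k|\le\delta_{k-1}/2$ on $K$, and
$\delta_k\le\delta_{k-1}/2$.
\item[(b)] $|f_k^{(l)}|\le\eta\,2^{-k-1}$ on $K$ for $1\le l\le k$, and
$|h_k'|\le\eta\,2^{-k-1}$ on every $C_\omega$ with $\omega\notin\Omega_k$.
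\item[(c)] There is a circle $\gamma_k\subset K$, centred at $a_k$ and of radius
less than $1/k$, such that no continuous function on $\gamma_k$ has its graph in
$N_k$.
\item[(d)] $\widehat N_k$ does not meet the line $\{z=b_k\}$.
\item[(e)] $|F_k|\le k^{-2^k}$ on $N_k$.
\item[(f)] $N_k|_{\partial K}$ has a finite cover by sets of diameter at most
$1/k$ whose diameters add up to at most $\ell(X_k)+1/k$. Also, $N_k$ has a
finite cover by sets $U$ with $\sum(\diam U)^{2+1/k}<1/k$.
\end{itemize}

Before making these choices, we note what (a) and (b), up to the index $k$, say
about $X_k$. Let $k(\omega)$ be the least index $i$ with $\omega\in\Omega_i$.
The terms $h_i$ with $i\ge k(\omega)$ vanish on $C_\omega$. So $X_k|_{C_\omega}$
is the union of at most $2^{k(\omega)-1}$ graphs of smooth functions on
$C_\omega$, whose derivatives with respect to arc length are at most $\eta$ in
modulus. Thus
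\begin{equation}\label{one}
\ell(X_k|_{C_\omega})\le(1+\eta)\,2^{k(\omega)-1}\ell(C_\omega).
\end{equation}
Near a point of $E$, the set $W_k$ is given by finitely many holomorphic
functions, so $\ell(X_k|_E)=0$. The words with $k(\omega)=i+1$ lie outside
$\Omega_i$. By \eqref{tail} and Proposition 2(i), the sum over all $\omega$ of
the right side of \eqref{one} is therefore at most
\begin{equation}\label{all}
\Lambda=(1+\eta)\Bigl(2\pi+8\pi\eta+\sum_{i\ge1}2^i\eta\,4^{-i}\Bigr)
<2\pi+\epsilon.
\end{equation}
In particular, $\ell(X_k)\le\Lambda$.

Suppose now that the choices have been made for all indices less than $k$. Take
a closed disc centred at $a_k$, of radius less than $1/k$, which lies in the
interior of $K$ and contains no $a_i$ with $i<k$. Near this disc, $W_{k-1}$ is
given by distinct holomorphic functions $v_1,\ldots,v_q$. After decreasing the
radius, we may assume that no two of them agree at any point of the boundary
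circle. This circle is $\gamma_k$.

Choose $t_k>0$ so small that $|h_k|\le\delta_{k-1}/4$ on $K$, that $h_k$
satisfies (b), and that the $2q$ numbers $v_l(z)\pm h_k(z)$ are distinct for
every $z\in\gamma_k$. The second requirement can be met because $a_k$ is at a
positive distance from $\partial K$. The third can be met because $\phi_k$ has
no zero on $\gamma_k$. Let $d>0$ be a lower bound, uniform on $\gamma_k$, for
the mutual distances of these $2q$ numbers.

The choice of $\sigma_k$ is the point at which Theorem 2 enters.

\begin{lemma}
There are arbitrarily small $\sigma_k\in\C$ for which $\widehat G_k$ does not
meet the line $\{z=b_k\}$.
\end{lemma}

We postpone the proof of the lemma until the theorem has been deduced from it.
Take such a $\sigma_k$, so small that $|f_k|\le\delta_{k-1}/4$ on $K$ and that
$f_k$ satisfies (b). We claim that (a) and (c)--(f) hold for all small enough
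$\delta_k$. For (a) this is clear.

For (c), let $\delta_k<d/2$, and suppose that $s$ is a continuous function on
$\gamma_k$ with graph in $N_k$. The point of $W_k(z)$ nearest to $s(z)$ is
unique and depends continuously on $z$. It has the form
$v_l(z)+f_k(z)\pm h_k(z)$, where $l$ is locally constant and hence constant. We
obtain a continuous branch of $\sqrt{z-a_k}$ on $\gamma_k$, which is impossible.

For (d), the lemma provides a compact polynomially convex neighbourhood of
$\widehat G_k$ which misses $\{z=b_k\}$, and this neighbourhood contains $N_k$
when $\delta_k$ is small. Condition (e) holds because $F_k$ is continuous on
$K\times\C$ and vanishes on $G_k$.

For (f), recall that $X_k$ has finite length, and note that $G_k$ is a complex
curve over the interior of $K$. So $G_k$ has Hausdorff measure zero in dimension
$2+1/k$. By compactness, $X_k$ and $G_k$ have finite \emph{open} covers with the
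required bounds. These also cover $N_k|_{\partial K}$ and $N_k$, respectively,
when $\delta_k$ is small. The induction is complete.

For $z\in K$, let $W(z)$ be the set of sums of the series
$\sum_{i\ge1}(f_i(z)\pm h_i(z))$ over all choices of signs, and put
$$G=\{(z,w):z\in K,\ w\in W(z)\},\qquad X=G|_{\partial K}.$$
By (a), the terms with $i>k$ contribute at most $\delta_k\le\eta\,2^{-k}$ in
modulus. The set $G$ is compact, being a continuous image of the compact set of
all $(z,s_1,s_2,\ldots)$ with $z\in K$ and $s_i^2=z-a_i$. For each $z$, the
Hausdorff distance between $W(z)$ and $W_k(z)$ is at most $\delta_k$. Thus
$G\subset N_k$ for every $k$, and $G_k\to G$ and $X_k\to X$ in the Hausdorff
metric. We also have $1-\eta\le|z|\le1$ and $|w|\le\eta$ on $X$.

We prove \textbf{A} first. Since $X\subset N_k|_{\partial K}$, condition (f) and
\eqref{all} give
\begin{equation}\label{lsc}
\ell(X)\le\liminf_{k\to\infty}\ell(X_k)\le\Lambda<2\pi+\epsilon.
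\end{equation}
For $k\ge k(\omega)$, the set $X|_{C_\omega}$ is the image of $X_k|_{C_\omega}$
under the map
$$(z,w)\longmapsto\Bigl(z,\ w+\sum_{i>k}f_i(z)\Bigr).$$
By (b), the sum is a $C^\infty$ function on $C_\omega$, and its Lipschitz
constant tends to zero as $k\to\infty$. Hence $X|_{C_\omega}$ is a finite union
of $C^\infty$ Jordan curves, and $\ell(X_k|_{C_\omega})\to\ell(X|_{C_\omega})$.
By \eqref{one} and dominated convergence,
$\ell(X_k)\to\sum_\omega\ell(X|_{C_\omega})$. Comparison with \eqref{lsc} shows
that $\ell(X|_E)=0$. This proves \textbf{A}.

Next we show that $\widehat X=G$. Passing to the limit in
$G_k\subset\widehat X_k$, we get $G\subset\widehat X$. So it suffices to prove
that $G$ is polynomially convex. Clearly $|z|\le1$ on $\widehat G$, and by (d)
we have $z\ne b_k$ on $\widehat G$ for every $k$. Let $c\in H_{\omega_k}$.
Outside $H_{\omega_k}$, the function $1/(z-c)$ is the sum of a uniformly
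convergent power series in $1/(z-b_k)$. Hence there is a polynomial $Q$ such
that
$$\Bigl|1-(z-c)\,Q\Bigl(\frac1{z-b_k}\Bigr)\Bigr|\le\frac12$$
on $G$. The function inside the modulus is holomorphic near $\widehat G$, so the
inequality persists on $\widehat G$. It follows that $z\ne c$ on $\widehat G$.
Thus $\widehat G\subset K\times\C$.

The coefficients of $F_k$ belong to $R(K)$. Therefore $F_k$ is a uniform limit
on $\widehat G$ of functions holomorphic near $\widehat G$, and by (e)
$$\max_{\widehat G}|F_k|=\max_G|F_k|\le k^{-2^k}.$$
If $(z,w)\in\widehat G$, one of the $2^k$ linear factors of $F_k(z,w)$ must then
have modulus at most $1/k$. So $\dist(w,W(z))\le1/k+\delta_k$ for every $k$,
which means that $(z,w)\in G$.

It follows that $\widehat X$ projects onto $K$, which contains the disc
$\{|z|\le1-\eta\}$. In particular, $\widehat X\ne X$ and the Hausdorff dimension
of $\widehat X$ is at least two. The second half of (f) shows that $G$ has
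measure zero in every dimension greater than two. This proves \textbf{B}.

Finally, let $(\alpha,\beta):\D\to G$ be holomorphic. Suppose that $\alpha$ is
not constant. On a small disc where $\alpha$ is injective, we get a holomorphic
function $\beta\circ\alpha^{-1}$ whose graph lies in $G$ and whose domain is a
nonempty open subset of $K$. This domain contains a circle $\gamma_k$, because
the $a_k$ are dense and the radii tend to zero. As $G\subset N_k$, this
contradicts (c). So $\alpha$ is a constant $c$, and $\beta$ takes its values in
$W(c)$. For every $k$, the set $W(c)$ is covered by $2^k$ closed discs of radius
$\eta\,2^{-k}$, so it has area zero. By the open mapping theorem, $\beta$ is
constant too. This proves \textbf{C}.
\end{proof}

\begin{proof}[Proof of Lemma 1]
Write $b=b_k$, and fix $m$ greater than $|\omega|$ for all $\omega\in\Omega_k$.
Then $\phi_1,\ldots,\phi_k$ belong to $R(K_m)$, and $b_1,\ldots,b_k$ lie outside
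$K_m$. So $W_k$ is defined on all of $K_m$, and the set
$$U(z)=\{w-f_k(z):w\in W_k(z)\},\qquad z\in K_m,$$
does not depend on $\sigma_k$. Consider the compact sets
$$Y=\{(z,(z-b)u):z\in K_m,\ u\in U(z)\},\qquad Y_0=Y|_{\partial K_m}.$$
The argument used for \eqref{max}, applied on $K_m$, shows that
$Y\subset\widehat Y_0$.

By Proposition 2(ii), $\partial K_m$ consists of countably many of the circles
$C_\omega$ and nothing else. Over each of them, $Y_0$ is the union of at most
$2^k$ graphs of smooth functions. By the parts of (a) and (b) already arranged,
the derivatives of these functions have a bound independent of $\omega$. Hence
$Y_0$ has finite length. Being a countable union of connected sets, it has
countably many components. It does not meet the line $\{z=b\}$, so Theorem 2.B
shows that $\widehat Y_0\cap\{z=b\}$ is countable.

We may therefore choose $\sigma_k$, as small as we wish, with
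$(b,-\sigma_k)\notin\widehat Y_0$. The polynomial map
$$\Phi(z,w)=\bigl(z,\ (z-b)w-\sigma_k\bigr)$$
sends $G_k$ into $Y$, and hence sends $\widehat G_k$ into $\widehat Y_0$. It
collapses the whole line $\{z=b\}$ to the point $(b,-\sigma_k)$. This line is
therefore disjoint from $\widehat G_k$.
\end{proof}

The discs in Theorem 2.A need not fit together into a variety. This is already
shown by Alexander's example \cite{Al2}. If finite length is asked only of each
component, as in Theorem 2, Proposition 1 gives a short illustration.

\begin{example}
Let $X$ be the union of the graphs of $t\psi$ over $\partial K_1$, for
$t=0,1,\frac12,\frac13,\ldots$. Then $X$ satisfies the hypotheses of Theorem 2,
but $\widehat X\setminus X$ is not a one-dimensional analytic set near the
origin.
\end{example}

Indeed, $X$ is a compact set made of countably many disjoint smooth Jordan
curves. These are its components, by Sierpi\'nski's theorem that a continuum
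cannot be split into countably many (at least two) disjoint nonempty closed
sets. The hull contains the graph of each $t\psi$ over $K_1$. Near the origin,
these graphs are infinitely many disjoint discs converging to $\{w=0\}$, and no
one-dimensional analytic set contains them all.

\vspace{10pt}
We close with three remarks on Theorem 3. First, the constant $2\pi$ cannot be
lowered. If a compact set lies in $\{|z|\ge1-\epsilon\}$ and its hull meets
$\{z=0\}$, then its projection to the $z$-axis meets every ray from the origin.
Its length is then at least $2\pi(1-\epsilon)$. Second, Theorem 2 forces our set
to have uncountably many components, although countably many of them carry all
of its length. So not even a set of length zero can be disregarded in the
hypothesis of Theorem 2. Third, the inclusion of $\C^2$ in $\C^n$ preserves
lengths and hulls, so the example exists in every dimension $n\ge2$.

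\end{document}
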